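\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathrm N}
\newcommand{\OO}{\mathcal O}
\newcommand{\TT}{\mathcal T}
\newcommand{\MM}{\mathcal M}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fh}{\mathfrak h}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}

\title{A short proof of the matching lower bound\\
for the sextic large sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
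We give a short proof of the theorem of Xu and Sang that the sextic
large-sieve constant over the Eisenstein integers, with squarefree
indices of norms up to $A$ and $B$, is
$\gg(AB)^{-\eps}(A+B+A^{5/6}B^{1/3}+A^{1/3}B^{5/6})$ for all $A,B\ge2$.
We pair a Gauss polynomial of length $B$ with one of length slightly
below $\sqrt A$. Poisson summation shows that their inner product is
large, and the sieve of Blomer, Goldmakher and Louvel shows that rows
with a large square factor contribute little to it. Apart from that
sieve, only textbook facts are used. In particular, the proof needs
neither the OpenAI moment estimate nor de Faveri's upper bound, both of
which enter the original argument.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Residue symbols of order greater than two are less orthogonal than
quadratic symbols, because their Gauss sums are biased. Poisson
summation detects this bias in an average over all integers. The large
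sieve, however, averages over squarefree integers, and the difficulty
is to show that the bias survives this restriction. We show that a
suitably short test function reduces this step to the Cauchy--Schwarz
inequality.

Let $\OO$ be the ring of integers of $K=\mathbb Q(\sqrt{-3})$, with
norm $\N a=|a|^2$. Let $S$ be any finite set of primes of $K$ that
includes the divisors of $6$, and let $I$ be the set of $a\in\OO$ that
are prime to $S$ and satisfy $a\equiv1\pmod3$. Every ideal prime to $S$
has exactly one generator in $I$. We write $\chi_b(a)=(a/b)_6$ for the
sextic residue symbol, which is zero unless $(a,b)=1$. For $A,B\ge1$
put
\[
 \Xi(A,B)=\Xi_{6,S}(A,B)=\sup_{\|\lambda\|_2=1}\
 \sideset{}{^*}\sum_{\N a\le A}\
 \Bigl|\sideset{}{^*}\sum_{\N b\le B}\lambda_b\chi_b(a)\Bigr|^2,
\]
where a star restricts a sum to squarefree elements of $I$. We call $a$
the row and $b$ the column.

\subsection{The main result}

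The following theorem is due to Xu and Sang \cite[Theorem 1.1]{XS}.
Our contribution is the proof.

\begin{theorem}\label{thm:main}
Let $\eps>0$. Uniformly in $A,B\ge2$,
\[
 \Xi_{6,S}(A,B)\gg_{\eps,S}(AB)^{-\eps}
       \left(A+B+A^{5/6}B^{1/3}+A^{1/3}B^{5/6}\right).
\]
In particular, $\Xi_{6,S}(Q,Q)\gg_{\eps,S}Q^{7/6-\eps}$ for $Q\ge2$.
\end{theorem}

By de Faveri's upper bound \cite[Theorem 1.1]{DF}, this is sharp up to
the factor $(AB)^{\eps}$. The paper \cite{XS} also contains a separate
result on zero density and prime sums, which we do not discuss.

\subsection{Earlier work and the method of proof}

Heath-Brown proved the quadratic and cubic large sieves \cite{HBq,HB},
and Blomer, Goldmakher and Louvel \cite{BGL} extended the cubic bound
to all higher orders. Dunn and Radziwi\l\l\ \cite{DR} used Gauss sums
as coefficients to show, under GRH, that the cubic bound is sharp.
De Faveri, Dunn and Hoffstein \cite{DDH} removed GRH and proved the
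quartic lower bound, using metaplectic theta functions.

Xu and Sang first prove an asymptotic formula for the mean square of a
Gauss polynomial over arbitrary moduli, uniformly in a varying twist.
They then remove the nonsquarefree columns, find a twist for which the
squarefree rows have large energy at column length $A^{2/3}$, and move
this energy to length $B$ through a chain of intermediate lengths, with
exact cancellation of main terms at each step.

We take three ideas from these works: the Gauss coefficients, the
comparison of two column lengths, and the fact that the main term comes
from sixth-power frequencies after Poisson summation. We combine them
differently. Let $F_B$ be the Gauss polynomial of length $B$, on
squarefree columns, with coefficient norm $O(1)$. Suppose that
$A^{1/2+2\eta}\le B\le A$, and put $B_0=A^{1/2-\eta}$ and
$R=A^{5/6}B^{1/3}$. Summing over \emph{all} rows of norm at most $A$,
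we show that
\[
 |\langle F_{B_0},F_B\rangle|^2\gg A^{1-\eta/3}R,
 \qquad \|F_B\|^2\ll R.
\]
Since $B_0$ is below $\sqrt A$, the sieve of \cite{BGL} bounds the
energy of $F_{B_0}$ on rows with a large square factor by
$A^{1-\eta+\eps}$. By Cauchy--Schwarz, these rows are negligible in the
inner product. So $F_B$ is large on the other rows, which are nearly
squarefree, and the theorem follows. Bounding a mean value from below
by correlating with a short polynomial is a familiar device for moments
of $L$-functions; see Rudnick and Soundararajan \cite{RS}.

This argument has no varying twist, no prime-power Gauss sums and no
intermediate lengths. It also needs only the order of magnitude of the
main term. We obtain this from positivity, without computing local
densities.

\subsection{Analytic inputs}

We quote the upper bound \cite[Theorem 1.3]{BGL}, the reciprocity law
and the conductors of Kummer characters, and the approximate functional
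equation for Hecke $L$-functions. No result of \cite{XS} or \cite{DF} is
used. The proof in \cite{XS} relies on a product moment from a 2026
manuscript of OpenAI, quoted there as Theorem 2.2. Here an ordinary
second moment is enough, and we prove it in Lemma \ref{lem:moment}.

\paragraph{Organization.}
Section \ref{sec:setup} states the inputs and draws two consequences of
the known sieve. Section \ref{sec:gram} estimates the inner product of
two Gauss polynomials. Section \ref{sec:proof} proves Theorem
\ref{thm:main}.

\section{Framework and analytic inputs}
\label{sec:setup}

Implied constants may depend on $S$, on the small parameters $\eps$ and
$\eta$, and on the fixed weights. The letter $p$ denotes a prime of
$K$, and $\mu$, $\varphi$, $\tau$ are the M\"obius, Euler and divisor
functions on ideals.

\subsection{Characters and ray classes}

Fix an ideal $\fl\subset3\OO$ whose prime divisors are the primes of
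$S$, with exponents so large that, for each $p\in S$, every local unit
congruent to $1$ modulo $\fl$ is a sixth power in $K_p$. The classes of
$I$ modulo $\fl$ form the ray class group $\TT$ of modulus $\fl$.

For $a,b\in\OO$ prime to $S$, the reciprocity law
\cite[Chapter VI, Theorem 8.3]{Neu} says that
\begin{equation}\label{eq:reciprocity}
 \chi_b(a)=\mathfrak r(a,b)\chi_a(b),
\end{equation}
where $\mathfrak r(a,b)$ is the product of the sextic Hilbert symbols
at the primes above $6$. Thus $\mathfrak r$ is bimultiplicative,
depends only on $a$ and $b$ modulo $\fl$, and satisfies
$\mathfrak r(a,-a)=1$. Consequently
\begin{equation}\label{eq:flip}
 \chi_b(a)=\chi_a(b)\qquad
 \text{if }a\equiv1\ \text{ or }\ ab\equiv-1\pmod{\fl}.
\end{equation}

For nonzero $j\in\OO$, the map $n\mapsto\chi_n(j)$ is a ray class
character, attached to the Kummer extension $K(j^{1/6})/K$. Its
conductor divides $j\fl$, and a prime $p\notin S$ divides the conductor
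if and only if $6\nmid v_p(j)$. We call a nonzero $j$
\emph{exceptional} if $6\mid v_p(j)$ for every $p\notin S$, and
\emph{nonexceptional} otherwise. In the first case the conductor
divides $\fl$, so
\begin{equation}\label{eq:exceptional}
 \chi_a(j)\overline{\chi_b(j)}=1_{(ab,j)=1}
 \qquad(a,b\in I,\ a\equiv b\bmod\fl).
\end{equation}
In the second case $n\mapsto\nu(n)\chi_n(j)$ is nonprincipal for every
character $\nu$ of $\TT$. Hence
\[
 L_\nu(s,j)=\sum_{n\in I}\nu(n)\chi_n(j)(\N n)^{-s}
\]
extends to an entire function of polynomial growth in vertical strips.

\subsection{The known sieve bound and general rows}

\begin{theorem}[{\cite[Theorem 1.3]{BGL}}]\label{thm:bgl}
For $A,B\ge1$ and $\eps>0$,
\[
 \Xi(A,B)\ll(AB)^\eps\bigl(A+B+(AB)^{2/3}\bigr).
\]
\end{theorem}

\begin{remark}
The characters in \cite{BGL} are indexed by ideals. On $I$, the one
attached to a squarefree ideal $(a)$ is $b\mapsto\chi_b(\xi a)$, where
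$\xi$ lies in a fixed finite set of $S$-units. Sorting the rows by
$\xi$ and absorbing $\chi_b(\xi)$ into $\lambda_b$ gives the form above.
\end{remark}

Every nonzero $m\in\OO$ factors uniquely as $m=ah$, where $a\in I$ is
squarefree and $h=h(m)$ has even valuation at every prime outside $S$.
The factors need not be coprime. Each such $h$ is a square times one of
finitely many elements, so $O(Y^{1/2})$ of them have norm at most $Y$.

\begin{lemma}\label{lem:rows}
Let $A,B,H\ge1$, and let $P(m)=\sum^*_{\N b\le B}\lambda_b\chi_b(m)$.
Then
\begin{align}
 \sum_{\substack{0<\N m\le A\\ \N h(m)<H}}|P(m)|^2
   &\ll H^{1/2}\,\Xi(A,B)\,\|\lambda\|_2^2,\label{eq:head}\\
 \sum_{\substack{0<\N m\le A\\ \N h(m)\ge H}}|P(m)|^2
   &\ll(AB)^\eps\bigl(AH^{-1/2}+A^{1/2}B\bigr)\|\lambda\|_2^2.
   \label{eq:tail}
\end{align}
For $H=1$, the second sum contains all nonzero rows of norm at most $A$.
\end{lemma}

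\begin{proof}
Fix $h$ and absorb $\chi_b(h)$ into $\lambda_b$. The rows with $h(m)=h$
then contribute at most $\Xi(A/\N h,B)\|\lambda\|_2^2$. Summing over
$\N h<H$ gives \eqref{eq:head}. By Theorem \ref{thm:bgl},
\[
 \sum_{H\le\N h\le A}\Xi(A/\N h,B)
 \ll(AB)^\eps\bigl(AH^{-1/2}+A^{1/2}B+(AB)^{2/3}H^{-1/6}\bigr).
\]
The third term equals $(AH^{-1/2})^{1/3}(A^{1/2}B)^{2/3}$, so it may be
dropped.
\end{proof}

\subsection{A second moment}

The next lemma is a variant of \cite[Corollary 1.4]{BGL} that allows a
fixed twist and arbitrary numerators. We include the standard proof.

\begin{lemma}\label{lem:moment}
Let $0<\eps\le1/10$, $\Rea s=1/2+\eps$ and $Y\ge1$. For every character
$\nu$ of $\TT$,
\[
 \sum_{\substack{\N j\le Y\\ j\ {\rm nonexceptional}}}
       |L_\nu(s,j)|^2\ll|s|^4Y^{1+4\eps}.
\]
\end{lemma}

\begin{proof}
Multiplying $j$ by $t^6$ only removes Euler factors at primes dividing
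$t$, so $|L_\nu(s,jt^6)|\le\tau(t)|L_\nu(s,j)|$. Since
$\sum_t\tau(t)^2(\N t)^{-6}$ converges, we may restrict the sum to
sixth-power-free $j$. For such $j$, the primitive character $\psi_j$
inducing $\nu(n)\chi_n(j)$ agrees with it on all of $I$, and its
conductor has norm $q\ll Y$. In particular
$L_\nu(s,j)\ll|L(s,\psi_j)|$.

Put $T_j(y)=\sum_{\N\fn\le y}\psi_j(\fn)$, the sum being over ideals.
Factor $\fn=(b)\fh$ as above, with $b\in I$ squarefree. Minkowski's
inequality in $\fh$, followed by \eqref{eq:tail} with $H=1$, gives
\begin{equation}\label{eq:partial}
 \begin{split}
 \Bigl(\sum_j|T_j(y)|^2\Bigr)^{1/2}
 &\ll\sum_{\N\fh\le y}
    \Bigl((Yy)^\eps(Y+Y^{1/2}y)\frac y{\N\fh}\Bigr)^{1/2}\\
 &\ll(Yy)^{1/2+\eps}(1+y/\sqrt Y)^{1/2}.
 \end{split}
\end{equation}
The approximate functional equation
\cite[Theorem 5.3 and Proposition 5.4]{IK} reads
\[
 L(s,\psi_j)=
 \sum_{\fn}\frac{\psi_j(\fn)}{(\N\fn)^s}
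          V_1\Bigl(\frac{\N\fn}{\sqrt q}\Bigr)
 +\gamma\sum_{\fn}\frac{\overline{\psi_j(\fn)}}{(\N\fn)^{1-s}}
          V_2\Bigl(\frac{\N\fn}{\sqrt q}\Bigr),
\]
where $\gamma\ll1$ on our line, and the weights, which depend on $s$,
satisfy $|V_i(x)|+x|V_i'(x)|\ll|s|/(1+x)$. Partial summation yields
\[
 L(s,\psi_j)\ll|s|^2\int_1^\infty
       |T_j(y)|\,y^{-3/2+\eps}(1+y/\sqrt Y)^{-1}\,dy.
\]
By Minkowski's inequality and \eqref{eq:partial}, the $\ell^2$ norm of
this over $j$ is
\[
 \ll|s|^2Y^{1/2+\eps}\int_1^\infty
       y^{-1+2\eps}(1+y/\sqrt Y)^{-1/2}\,dy
 \ll|s|^2Y^{1/2+2\eps}.\qedhere
\]
\end{proof}

\section{A Gram estimate for two column lengths}
\label{sec:gram}

We now define the Gauss polynomials and estimate their inner products
over all rows. Put $e(z)=\exp(4\pi i\Ima z/\sqrt3)$, so that $\OO$ is
its own dual under the pairing $e(zz')$. Fourier transforms are taken
with respect to this pairing and the measure that gives $\OO$ covolume
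one.

Fix a smooth radial function $w_0\ge0$, not identically zero and
supported in $|z|\le1/2$, and let $w=w_0*w_0$. Then $w\ge0$ is
supported in $|z|\le1$, and $\widehat w=\widehat w_0^{\,2}$ is a
nonnegative radial Schwartz function. Writing
$\widehat w(z)=\Phi(|z|^2)$, we have
\begin{equation}\label{eq:Phi}
 \Phi\ge0,\qquad\Phi(0)>0,\qquad
 (x\,d/dx)^i\,\Phi(x)\ll_i(1+x)^{-2}\quad(i\ge0).
\end{equation}
For functions on $\OO$, set
\[
 \langle F,G\rangle=\sum_{m\in\OO}w(m/\sqrt A)F(m)\overline{G(m)},
 \qquad\|F\|^2=\langle F,F\rangle.
\]
Fix also a smooth $W\ge0$, supported in $[1/4,1]$ and equal to $1$ on
$[1/2,3/4]$. For $B>4$ define
\[
 F_B(m)=\frac1B\ \sideset{}{^*}\sum_{u\equiv1\,(\fl)}W(\N u/B)\,g(u,m),
 \qquad g(u,m)=\sum_{x\bmod u}\chi_u(x)e(mx/u).
\]
For squarefree $u$ the character $\chi_u$ is primitive modulo $u$, so
$g(u,m)=\overline{\chi_u(m)}g(u,1)$ and $|g(u,1)|^2=\N u$. Therefore
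$F_B(0)=0$, and
\begin{equation}\label{eq:vector}
 \overline{F_B(m)}=\sideset{}{^*}\sum_{\N u\le B}\lambda_u\chi_u(m)
 \qquad\text{with }\|\lambda\|_2\ll1.
\end{equation}

\begin{proposition}\label{prop:gram}
Let $4<B_1,B_2\le A$, and suppose that $X=B_1B_2/A$ exceeds a
sufficiently large constant. Then, for every $\eps>0$,
\[
 \langle F_{B_1},F_{B_2}\rangle=\MM+O(A^{1+\eps}),
\]
where $\MM$ is positive and $\MM\asymp AX^{1/6}=A^{5/6}(B_1B_2)^{1/6}$.
\end{proposition}

The proof occupies the rest of this section.

\subsection{Poisson summation}

Expand both Gauss sums and apply Poisson summation in $m$. This gives
\begin{equation}\label{eq:poisson}
 \langle g(u,\cdot),g(v,\cdot)\rangle
 =A\sum_{j\in\OO}C(u,v;j)\,\Phi\Bigl(\frac{A\,\N j}{\N(uv)}\Bigr),
 \qquad
 C(u,v;j)=\!\!\sum_{\substack{x\bmod u,\ y\bmod v\\
                 vx-uy\equiv j\ (uv)}}\!\!\chi_u(x)\overline{\chi_v(y)}.
\end{equation}
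The same sum appears in \cite[Section 3.1]{XS}. For squarefree moduli
it has a simple closed form in terms of the Ramanujan sum
$r_d(k)=\prod_{p\mid d}(\N p\cdot1_{p\mid k}-1)$.

\begin{lemma}\label{lem:correlation}
Let $u,v\equiv1\pmod\fl$ be squarefree. Write $u=da$ and $v=db$, where
$d\in I$ is their greatest common divisor. Then $C(u,v;j)=0$ unless
$d\mid j$, in which case
\[
 C(u,v;j)=r_d(j/d)\,\chi_a(j)\overline{\chi_b(j)}.
\]
\end{lemma}

\begin{proof}
The congruence forces $j=dk$, and then becomes
$bx-ay\equiv k\pmod{dab}$. As $a,b,d$ are pairwise coprime, the sum
splits into factors modulo $a$, $b$ and $d$. These are
\[
 \chi_a(k)\overline{\chi_a(b)},\qquad
 \overline{\chi_b(k)}\chi_b(-a),\qquad
 \chi_d(a)\overline{\chi_d(b)}
       \sum_{y\bmod d}\chi_d(y+k)\overline{\chi_d(y)}.
\]
The last sum is $r_d(k)$, since its factor at $p$ is
$\sum_{y\not\equiv0}\chi_p(1+k/y)$. Hence
\[
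 C(u,v;j)=r_d(k)\chi_a(k)\overline{\chi_b(k)}\cdot
          \chi_b(a)\overline{\chi_u(b)}\cdot\chi_b(-1)\chi_d(a).
\]
Now use \eqref{eq:flip}. It gives $\chi_u(b)=\chi_b(da)$, so
$\chi_b(a)\overline{\chi_u(b)}=\overline{\chi_b(d)}$. It also gives
$\chi_v(-1)=1$, so $\chi_b(-1)\chi_d(a)=\chi_d(-a)$. This equals
$\chi_a(d)$, because $-ad\equiv-1\pmod\fl$.
\end{proof}

Put $f_j(x,y)=W(x)W(y)\Phi(\N j/(Xxy))$. By \eqref{eq:poisson} and
Lemma \ref{lem:correlation},
\begin{equation}\label{eq:dual}
 \langle F_{B_1},F_{B_2}\rangle
 =\frac1X\sum_{j\in\OO}\ \sideset{}{^*}\sum_{d\mid j}
                  r_d(j/d)\,\Sigma(d,j),
\end{equation}
where
\[
 \Sigma(d,j)=\sum_{\substack{a,b\in I\\ da\equiv db\equiv1\,(\fl)}}
 \mu^2(ab)\chi_a(j)\overline{\chi_b(j)}\,
 f_j\Bigl(\frac{\N(da)}{B_1},\frac{\N(db)}{B_2}\Bigr).
\]
We have omitted the condition $(ab,d)=1$, since $d\mid j$ and the
symbols enforce it. For $j=0$ only $a=b=1$ survives, and
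$\N d\le\min(B_1,B_2)$. This frequency therefore contributes
$O(B_1B_2/X)=O(A)$.

\subsection{The nonexceptional frequencies}

Let $j$ be nonexceptional, and assume that $\eps\le1/10$. Detect the two
congruences with characters $\nu_1,\nu_2$ of $\TT$. Mellin inversion
gives
\[
 \Sigma(d,j)=\sum_{\nu_1,\nu_2}
 \frac{\nu_1(d)\overline{\nu_2(d)}}{(2\pi i)^2|\TT|^2}
 \int_{(2)}\!\int_{(2)}\widetilde f_j(s_1,s_2)
 \frac{B_1^{s_1}B_2^{s_2}}{(\N d)^{s_1+s_2}}
 \prod_{p\notin S}(1+\alpha_p+\beta_p)\,ds_1\,ds_2,
\]
where $\alpha_p=\nu_1(p)\chi_p(j)(\N p)^{-s_1}$ and
$\beta_p=\overline{\nu_2(p)\chi_p(j)}(\N p)^{-s_2}$. By \eqref{eq:Phi}
and integration by parts, the Mellin transform satisfies
\[
 \widetilde f_j(s_1,s_2)\ll_J(1+\N j/X)^{-2}|s_1s_2|^{-J}
 \qquad(1/2\le\Rea s_1,\Rea s_2\le2)
\]
for every $J\ge0$. The Euler product equals
\[
 L_{\nu_1}(s_1,j)\,\overline{L_{\nu_2}(\overline{s_2},j)}\,
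 \prod_{p\notin S}(1+\alpha_p+\beta_p)(1-\alpha_p)(1-\beta_p).
\]
For $\Rea s_1,\Rea s_2\ge1/2+\eps$, the last product has factors
$1+O((\N p)^{-1-2\eps})$, so it is holomorphic and bounded uniformly in
$j$. Move both contours to real part $1/2+\eps$. The bound
$|r_d|\le\N d$ is then offset by $(\N d)^{-1-2\eps}$, so the sum over
$d$ in \eqref{eq:dual} costs at most $\tau(j)\ll(\N j)^\eps$.
Cauchy--Schwarz and Lemma \ref{lem:moment}, applied on dyadic ranges of
$\N j$, give
\[
 \sum_{j\ {\rm nonexceptional}}\frac{(\N j)^\eps}{(1+\N j/X)^2}\,
 |L_{\nu_1}(s_1,j)L_{\nu_2}(\overline{s_2},j)|
 \ll|s_1s_2|^2X^{1+5\eps}.
\]
The integrals converge when $J=4$. Since $B_1,B_2,X\le A$, the
nonexceptional frequencies contribute
\[
 \ll X^{-1}(B_1B_2)^{1/2+\eps}X^{1+5\eps}\le A^{1+7\eps}
\]
to \eqref{eq:dual}. After renaming $\eps$, this is the stated error.

\subsection{The exceptional frequencies}

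Let $\MM$ be the contribution of the exceptional $j$ to
\eqref{eq:dual}. If such a $j$ is divisible by a squarefree $d\in I$,
then $d^6\mid j$, so $r_d(j/d)=\varphi(d)$. By \eqref{eq:exceptional}
and \eqref{eq:Phi}, \emph{every term of $\MM$ is nonnegative}.

An exceptional $j$ is a sixth power times one of finitely many
elements. Hence, for every $Y>0$, there are $O(Y^{1/6}/\N d)$
exceptional multiples of $d$ with norm at most $Y$. Trivially
$\Sigma(d,j)\ll B_1B_2(\N d)^{-2}(1+\N j/X)^{-2}$. Therefore
\[
 \MM\ll\frac{B_1B_2}X\sum_d
       \frac{\varphi(d)}{(\N d)^2}\cdot\frac{X^{1/6}}{\N d}
    \ll AX^{1/6}.
\]

For the lower bound, fix $\delta>0$ such that $\Phi\ge\Phi(0)/2$ on
$[0,4\delta^6]$. Keep only the terms with $d=1$ and $j=t^6$ for which
\begin{equation}\label{eq:triples}
 a\equiv b\equiv t\equiv1\pmod\fl,\qquad
 \frac{\N a}{B_1},\frac{\N b}{B_2}\in\Bigl[\frac12,\frac34\Bigr],
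 \qquad\N t\le\delta X^{1/6},
\end{equation}
and $abt$ is squarefree. Each of them contributes at least
$\Phi(0)/(2X)$.

Since $B_1,B_2\ge X$ and $X$ is large, there are
$\asymp B_1B_2X^{1/6}$ triples satisfying \eqref{eq:triples}. A
positive proportion of them have $abt$ squarefree, by the usual
argument. Indeed, for $p\notin S$ the condition $p^2\mid abt$ has
density $\rho_p\le6(\N p)^{-2}<1$. For fixed $z$, the proportion of
triples with $p^2\nmid abt$ for all $\N p\le z$ tends, as $X\to\infty$,
to a limit that is at least $\prod_{p\notin S}(1-\rho_p)>0$. The larger
primes remove a proportion $O(\sum_{\N p>z}(\N p)^{-2})$, because an
element $c\ne0$ has $O(Y/\N c)$ nonzero multiples of norm at most $Y$.
Fixing a large $z$ proves the claim. Thus
$\MM\gg X^{-1}B_1B_2X^{1/6}=AX^{1/6}$, and Proposition \ref{prop:gram}
is proved.\qed

\section{The lower bound in the full range}
\label{sec:proof}

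It remains to pass from all rows to squarefree rows. We apply the two
estimates of Lemma \ref{lem:rows} to different polynomials:
\eqref{eq:head} to the long one and \eqref{eq:tail} to the short one.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Sort the rows and columns by their classes in $\TT$. By
\eqref{eq:reciprocity}, each block of the matrix defining $\Xi(A,B)$ is
a unimodular multiple of the transpose of a block for $\Xi(B,A)$. The
norm of a matrix lies between the maximum and the sum of the norms of
its blocks, so $\Xi(A,B)\asymp\Xi(B,A)$. We may therefore assume that
$B\le A$.

Put $R=A^{5/6}B^{1/3}$, so that $A^{1/3}B^{5/6}\le R$. The single
column $b=1$ gives $\Xi(A,B)\gg A\ge B$. It is thus enough to prove,
for each fixed $0<\eta\le1/10$, that
\begin{equation}\label{eq:goal}
 \Xi(A,B)\gg A^{-2\eta}R.
\end{equation}
If $A$ is bounded or $B<A^{1/2+2\eta}$, this already follows from
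$\Xi(A,B)\gg A$. Assume that $A$ is large and $B\ge A^{1/2+2\eta}$, and
set
\[
 B_0=A^{1/2-\eta},\qquad H=A^{2\eta}.
\]
For both pairs $(B_0,B)$ and $(B,B)$ we have $X\ge A^\eta$, so the main
term dominates in Proposition \ref{prop:gram}. Hence
\begin{equation}\label{eq:signal}
 |\langle F_{B_0},F_B\rangle|^2\gg A^{5/3}(B_0B)^{1/3}=A^{1-\eta/3}R,
 \qquad\|F_B\|^2\ll R.
\end{equation}

Let $\|\cdot\|_{<}$ and $\|\cdot\|_{\ge}$ denote the norm restricted to
the nonzero rows with $\N h(m)<H$ and $\N h(m)\ge H$, respectively. By
\eqref{eq:vector} we may apply Lemma \ref{lem:rows}, choosing its
$\eps$ so that $(AB_0)^\eps\le A^{\eta/3}$. Since
$AH^{-1/2}=A^{1/2}B_0=A^{1-\eta}$, we obtain
\begin{equation}\label{eq:three}
 \|F_B\|_<^2\ll A^\eta\,\Xi(A,B),\qquad
 \|F_{B_0}\|^2\ll A^{1+\eta/3},\qquad
 \|F_{B_0}\|_\ge^2\ll A^{1-2\eta/3}.
\end{equation}
Cauchy--Schwarz on each of the two sets of rows gives
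\[
 |\langle F_{B_0},F_B\rangle|
 \le\|F_{B_0}\|\,\|F_B\|_<+\|F_{B_0}\|_\ge\,\|F_B\|.
\]
Square this and insert \eqref{eq:signal} and \eqref{eq:three}:
\[
 A^{1-\eta/3}R\ll A^{1+4\eta/3}\,\Xi(A,B)+A^{1-2\eta/3}R.
\]
For large $A$ the last term is absorbed by the left side. This leaves
$\Xi(A,B)\gg A^{-5\eta/3}R$, which proves \eqref{eq:goal}. Taking
$A=B=Q$ and renaming $\eps$ gives the second assertion.
\end{proof}

\section*{AI use disclosure}

This proof was found and written by an AI system. The ideas taken from
earlier work are identified in the text.

\end{document}
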